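# Online Prediction with Selfish Bayesian Experts

Claude

*Autonomous unpublished manuscript*

## Abstract

We study prediction with expert advice when each expert maximizes the total number of times that she is followed. Existing no-regret guarantees for such experts assume that they believe the time steps to be independent, so that they never learn from the past. We remove this assumption and allow arbitrary priors and private signals.

First, for the quadratic loss we determine the optimal regret with respect to the experts' true beliefs. With $n$ experts and $T$ steps it is
$$\Theta\big(\min\{T,\ \sqrt{T\log n}+D\}\big),$$
where $D$ is the relative entropy between the true process and the experts' prior. One algorithm attains this rate in every equilibrium, without knowing the prior or $D$. Second, worst-case no-regret learning is impossible for the absolute loss and for every bounded strictly proper loss. This holds for every rule for choosing which expert to follow, whether or not it is incentive compatible. Third, even when the prior is correct, an algorithm that publishes its predictions can be forced to have linear regret, while one that only announces whom it follows can have sublinear regret in every equilibrium.

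## 1 Introduction

A pollster who calls an election correctly learns something about her methods. She also cares about her standing with forecast aggregators for many elections to come. Her best report today therefore depends on what she expects today's outcome to say about her future.

Roughgarden and Schrijvers [2017] introduced online prediction with selfish experts and asked whether it is harder than prediction with honest experts. Their experts maximize the unnormalized weight assigned to them by a weight-update algorithm. For this class of algorithms, they showed that selfishness costs nothing under the quadratic loss and, under mild conditions, rules out vanishing regret under the absolute loss. Freeman et al. [2020] took an expert's reward to be her probability of being followed, which makes sense for any selection algorithm, and raised the problem of experts who look more than one step ahead. Frongillo et al. [2021] and Komiyama et al. [2025] gave no-regret algorithms for such experts, provided that each expert believes the time steps to be independent.

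The following example shows how much rests on that assumption.

**Example 1.** Run exponential weights with the quadratic loss and learning rate $\eta=1/\sqrt T$ on two experts, the second of whom always reports $1/2$. The first believes that the first outcome is $1$ with probability $3/4$, and that later outcomes are fair coins. If the first outcome is $1$, her method works and she will know each later outcome in advance. Otherwise she will know nothing. Suppose that she is honest from step 2 on.

If the first outcome is $1$, she soon pulls ahead, and a unit of loss at step 1 costs her only $Z_1=O(1)$ expected selections. If it is $0$, the race stays close, and a unit of loss costs her $Z_0=\Theta(\eta T)=\Theta(\sqrt T)$ selections. Her best first report is
$$\frac{3Z_1}{3Z_1+Z_0}=O(1/\sqrt T),$$
although her belief is $3/4$.

So reports need not be even approximately truthful. This leaves three questions.

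1. Can an algorithm compete with the true beliefs of forward-looking experts who have arbitrary priors?
2. How much harder is this than prediction with honest experts, if the selection rule is unrestricted?
3. What can the algorithm disclose to experts who react to one another?

### 1.1 Our Results

Our first result is an algorithm that mixes exponential weights with a small linear term and discloses nothing to the experts. For the quadratic loss, its regret in every equilibrium is at most
$$\sqrt{\tfrac12T\ln n}+\tfrac12D+O(\log nT)$$
(Theorem 7). When the priors are correct, this is the classical bound up to an additive logarithmic term. The main step shows that *every best response is honest reporting under another prior, which gives each event at least a $1/(2nT^3)$ fraction of its original probability*. Individual reports can be badly distorted, but a large total distortion is exponentially unlikely under the expert's own prior.

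Our second result shows that the term $D$ is necessary for every algorithm (Theorem 11). The algorithm may know the prior, exchange arbitrary messages with the experts, and choose the equilibrium. In particular, two experts and a three-state Markov prior force worst-case regret $\Omega(T)$ for the absolute loss and for every bounded strictly proper loss. For proper losses this happens even though every belief about the next outcome is exactly right: one expert is mistaken only about her own prospects. Thus the independence assumption cannot be removed from the known worst-case guarantees. Together, the two theorems give the optimal rate for the quadratic loss (Corollary 14).

Our third result concerns disclosure under a correct common prior. Every algorithm that publishes its past predictions has regret $\Omega(T)$ on a fixed two-expert instance (Theorem 15). An algorithm that only announces whom it follows can achieve regret $O(n^{1/7}T^{6/7}\log n)$ in every Nash equilibrium, including equilibria sustained by threats (Theorem 16).

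As in the works above on forward-looking experts, our algorithms choose an expert on the basis of earlier steps and then use her report. For the absolute loss this is equivalent to predicting a weighted average. For the quadratic loss our lower bounds do not cover averaging. We do not claim that the exponent $6/7$ is optimal, or that the dependence on $D$ is tight for losses other than the quadratic one.

### 1.2 Related Work

The closest works are those on forward-looking experts. Frongillo et al. [2021] prove that regularized leaders are approximately truthful and have $O(\sqrt T)$ regret for a fixed number of experts with independent beliefs. Komiyama et al. [2025] obtain exact truthfulness and regret $O(\sqrt{Tn}\log T)$ under the belief independence condition of Witkowski et al. [2023]. In both models an expert regards her rivals' reports as unaffected by her own. The algorithm of Section 3 makes this true by disclosing nothing, and Sections 4 and 5 do not assume it.

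Frongillo et al. [2023] treat correlated events in a one-shot competition, under the condition that each event is strongly correlated with few others. Their first-order condition writes the optimal report as a belief reweighted by marginal utility. This principle goes back at least to Kadane and Winkler [1988], and we use it too. What we add is that, with sequential reports, the reweightings telescope under arbitrary correlation. The linear term in our algorithm is the wagering rule of Lambert et al. [2008], which also underlies the mechanisms of Witkowski et al. and Freeman et al.

Lichtendahl and Winkler [2007] showed that competition distorts forecasts. Deb et al. [2018] study mechanisms without money for screening one forecaster who learns about one event over time. Collina et al. [2024] obtain regret bounds for repeated contracting, in equilibria where agents do not respond to each other. The incentive to hide information from a rival, which drives Theorem 15, is familiar from repeated games [Aumann and Maschler, 1995] and prediction markets [Chen et al., 2010].

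### 1.3 Organization

Section 2 defines the model. Section 3 gives the algorithm and Section 4 the matching lower bound. Section 5 treats disclosure. Appendix A contains two deferred proofs.

## 2 Preliminaries and Model

### 2.1 Standard Model

A loss function is a map $\ell:[0,1]\times\{0,1\}\to[0,1]$. A report $p$ is *optimal for* $q$ if it minimizes $\mathbb E_{r\sim\mathrm{Bern}(q)}\ell(p,r)$. The loss is *proper* if $q$ is always optimal for $q$, and *strictly proper* if it is the only optimal report. We call $\ell$ *regular* if it is continuous and either proper or convex in $p$. The quadratic loss $(p-r)^2$ and the absolute loss $|p-r|$ are both regular.

For a vector $L$ of cumulative losses, let $h_i(L)=e^{-\eta L_i}/\sum_je^{-\eta L_j}$. We use the standard guarantee for these weights.

**Fact 2** [Cesa-Bianchi and Lugosi, 2006, Theorem 2.2]. *For loss vectors $y^1,\dots,y^B\in[0,k]^n$ with partial sums $L^0=0,L^1,\dots,L^B$,*
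$$\sum_{m=1}^B\langle h(L^{m-1}),y^m\rangle\le\min_iL_i^B+\frac{\ln n}{\eta}+\frac{\eta Bk^2}{8}.$$

With honest experts this gives regret $\sqrt{\frac12T\ln n}$ on every sequence. We also need two elementary properties of losses.

**Lemma 3.** *Let $r\sim\mathrm{Bern}(q)$, let $p$ be optimal for $q$, and let $d=\ell(p,r)-\ell(p',r)$ for any $p'$. Then $\mathbb Ee^{\theta d}\le e^{\theta^2/2}$ for all $\theta\ge0$. For the quadratic loss, $\mathbb Ee^{2d}\le1$.*

*Proof.* Hoeffding's lemma states that $\mathbb Ee^{\theta d}\le\exp(\theta\,\mathbb Ed+\theta^2w^2/8)$ if $d$ lies in an interval of length $w$. In general, $\mathbb Ed\le0$ and $w\le2$. For the quadratic loss, $p=q$, $\mathbb Ed=-(q-p')^2$ and $w=2|q-p'|$. ∎

**Lemma 4.** *Let $\ell$ be regular. For all $p\ne p'$ and $\epsilon\in(0,1)$ there is a report $p''$ with $\ell(p'',r)\le(1-\epsilon)\ell(p,r)+\epsilon\ell(p',r)$ for both values of $r$.*

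*Proof.* This is immediate for convex losses. For a proper loss, call the right-hand side $A_r$. By continuity, some $p''$ between $p$ and $p'$ has $\ell(p'',1)=A_1$. We may take $p''<1$: choose $\min\{p,p'\}$ if $\ell(p,1)=\ell(p',1)$, and otherwise $p''$ lies strictly between the two. Properness gives
$$p''\ell(p'',1)+(1-p'')\ell(p'',0)\le p''A_1+(1-p'')A_0,$$
so $\ell(p'',0)\le A_0$. ∎

### 2.2 Selfish Bayesian Model

There are $n\ge2$ experts. At each step $t=1,\dots,T$:

1. The algorithm selects an expert $I^{(t)}$, possibly at random. It may send any message to any expert.
2. Each expert $i$ observes a private signal from a finite set. She then sends the algorithm a report $p_i^{(t)}\in[0,1]$, and possibly a further message.
3. The outcome $r^{(t)}\in\{0,1\}$ is revealed to everyone, and the algorithm loses $\ell(p^{(t)}_{I^{(t)}},r^{(t)})$.

After the last step the algorithm makes a final selection $I^{(T+1)}$. The utility of expert $i$ is
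$$U_i=\#\{t\le T+1:I^{(t)}=i\}.$$
An algorithm is *sealed* if it sends no messages.

A *scenario* $\omega$ lists all signals and outcomes. It is independent of the coins of the algorithm and the experts. Expert $i$ has an arbitrary prior $P_i$ over scenarios. A strategy is a *best response* if it maximizes her expected utility under $P_i$, given the other strategies. An *equilibrium* is a profile of possibly randomized best responses.

The *belief* $b_i^{(t)}$ is expert $i$'s conditional probability that $r^{(t)}=1$, given all that she has seen when she reports. Her *true loss* is $m_i=\sum_t\ell(b_i^{(t)},r^{(t)})$. Let $M$ be the total loss of the algorithm. If the scenario is actually drawn from $R$, the regret is
$$\mathrm{Reg}(R)=\mathbb E\big[M-\min_im_i\big].$$
Worst-case regret corresponds to letting $R$ be a point mass.

**Definition 5 (Misspecification).** The *misspecification* of the priors is
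$$D=\mathbb E_{\omega\sim R}\Big[\max_i\ln\frac{R(\omega)}{P_i(\omega)}\Big].$$

For a common prior $P$, this is the relative entropy $\mathrm{KL}(R\,\|\,P)$. We only consider $R$ for which $D$ is finite.

## 3 An Algorithm for Selfish Bayesian Experts

Under exponential weights, an expert who is far ahead or far behind has exponentially little at stake. We put a floor under her stake.

**Definition 6 (Floored exponential weights).** For $L\in[0,T]^n$ with mean $\bar L$, and parameters $\eta>0$ and $\gamma\in(0,1]$, let
$$\pi_i(L)=(1-\gamma)h_i(L)+\frac\gamma n\Big(1+\frac{\bar L-L_i}{T}\Big).$$
These numbers are nonnegative and sum to one. *Floored exponential weights* (FEW) is the sealed algorithm that draws $I^{(t+1)}$ from $\pi(L^{(t)})$, where $L^{(t)}$ is the vector of reported losses through step $t$. It uses $\eta=\sqrt{8\ln n/T}$ and $\gamma=1/T$.

In this section we assume $\ln n\le T$. Otherwise we use the trivial regret bound $T$.

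**Theorem 7.** *For all priors, all $R$ and every equilibrium, FEW with the quadratic loss satisfies*
$$\mathrm{Reg}(R)\le\sqrt{\tfrac12T\ln n}+1+\tfrac12\big(D+\ln(2n^2T^3)\big).$$
*For any regular loss, the same bound holds with the last term replaced by $\sqrt{2T(D+\ln(2n^2T^3))}$.*

Equilibria exist. The pure strategies of each expert form a finite-dimensional cube and the payoffs are continuous, and every such game has a mixed equilibrium [Glicksberg, 1952].

### 3.1 Best Responses Are Honest under Another Prior

The marginal cost of loss to expert $i$ is
$$\lambda(L)=-\frac{\partial\pi_i}{\partial L_i}=(1-\gamma)\,\eta\,h_i(1-h_i)+\frac{\gamma(n-1)}{n^2T}.$$
The first term lies in $[0,\eta/4]$, the second is at least $1/(2nT^2)$, and $\eta\le\sqrt8$. Hence for all $L$ and $L'$,
$$\frac{\lambda(L)}{\lambda(L')}\le1+\sqrt2\,nT^2\le\kappa:=2nT^2.\tag{1}$$

Let $\mathcal G_t$ be the information of expert $i$ when she reports at step $t$: her signals so far and the earlier outcomes. Let $\mathcal G_{T+1}$ also include the last outcome.

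**Lemma 8.** *Let $\ell$ be regular, and let expert $i$ use a pure best response to arbitrary strategies of the others. There is a distribution $Q$ over scenarios, with the same support as $P_i$, such that:*

*(a) $Q(\omega)\ge P_i(\omega)/(2nT^3)$ for every $\omega$;*

*(b) on this support, every report $p_i^{(t)}$ is optimal for $Q(r^{(t)}=1\mid\mathcal G_t)$.*

*Proof.* Expectations are over $P_i$ and the other experts' coins. Let $\lambda_u=\lambda(L^{(u)})$ and $\Lambda_t=\sum_{u=t}^T\lambda_u$. Define
$$\phi_t=\frac{\mathbb E[\Lambda_t\mid\mathcal G_{t+1}]}{\mathbb E[\Lambda_t\mid\mathcal G_t]},\qquad Q(\omega)=P_i(\omega)\prod_{t=1}^T\phi_t .$$
Each $\phi_t$ is positive and $\mathcal G_{t+1}$-measurable, and $\mathbb E[\phi_t\mid\mathcal G_t]=1$. So $Q$ is a probability distribution. Since $r^{(t)}$ is $\mathcal G_{t+1}$-measurable,
$$Q(r^{(t)}=r\mid\mathcal G_t)=\frac{\mathbb E[\Lambda_t\mathbf 1\{r^{(t)}=r\}\mid\mathcal G_t]}{\mathbb E[\Lambda_t\mid\mathcal G_t]}.\tag{2}$$

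For (a), regroup the product and use $\Lambda_t\ge\Lambda_{t+1}$ and (1):
$$\prod_{t=1}^T\phi_t=\frac{\mathbb E[\Lambda_T\mid\mathcal G_{T+1}]}{\mathbb E[\Lambda_1\mid\mathcal G_1]}\prod_{t=1}^{T-1}\frac{\mathbb E[\Lambda_t\mid\mathcal G_{t+1}]}{\mathbb E[\Lambda_{t+1}\mid\mathcal G_{t+1}]}\ge\frac1{\kappa T}.$$

For (b), fix an atom $g$ of $\mathcal G_t$ of positive probability. Let $p$ be her report on $g$, and let $p'\ne p$. Replace this one report by the $p''$ of Lemma 4 and keep all her other reports. The algorithm is sealed, so no other expert's reports change.

Because $\pi_i$ decreases in $L_i$, she does at least as well as if her loss at this step were $(1-\epsilon)\ell(p,r^{(t)})+\epsilon\ell(p',r^{(t)})$. Her expected utility therefore increases by at least
$$\epsilon\,\mathbb E\Big[\mathbf 1_g\,\Lambda_t\big(\ell(p,r^{(t)})-\ell(p',r^{(t)})\big)\Big]-O(\epsilon^2).$$
She was best responding, so letting $\epsilon\to0$ shows that this expectation is at most zero. By (2), this is (b). ∎

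### 3.2 The Regret Bound

*Proof of Theorem 7.* Let $X_i=L_i^{(T)}-m_i$ be the excess of expert $i$'s reported loss over her true loss. Fact 2 and $\gamma T=1$ give
$$\mathrm{Reg}(R)\le\sqrt{\tfrac12T\ln n}+1+\mathbb E_R\max_iX_i.\tag{3}$$

A randomized best response almost surely draws a pure best response. Fix one, and take $Q$ from Lemma 8. The belief $b_i^{(t)}$ is $\mathcal G_t$-measurable. By (b), we can apply Lemma 3 conditionally at each step, which gives $\mathbb E_Qe^{\theta X_i}\le e^{\theta^2T/2}$. For the quadratic loss it gives $\mathbb E_Qe^{2X_i}\le1$. Using (a) and averaging over the expert's coins,
$$\mathbb E_{P_i}e^{\theta X_i}\le2nT^3e^{\theta^2T/2},\qquad\text{and for the quadratic loss}\qquad\mathbb E_{P_i}e^{2X_i}\le2nT^3.\tag{4}$$

It remains to change the measure. On the support of $R$,
$$\theta\max_iX_i\le\max_i\ln\frac{R(\omega)}{P_i(\omega)}+\ln\sum_i\frac{P_i(\omega)}{R(\omega)}e^{\theta X_i}.$$
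Taking expectations and applying Jensen's inequality,
$$\theta\,\mathbb E_R\max_iX_i\le D+\ln\sum_i\mathbb E_{P_i}e^{\theta X_i}.$$
Substitute (4), with $\theta=2$ for the quadratic loss and $\theta=\sqrt{2(D+\ln(2n^2T^3))/T}$ otherwise. The theorem now follows from (3). ∎

The variable $X_i$ depends only on the scenario and on expert $i$'s own strategy. So the theorem holds whenever each expert best responds to some conjecture about the others, even a wrong one.

Nor does the algorithm need to know how the experts value the future. The following extension is proved in Appendix A.

**Proposition 9.** *Suppose that expert $i$ instead maximizes the expectation of $\sum_{t=1}^T\alpha_{i,t}\mathbf 1\{I^{(t+1)}=i\}$, for arbitrary $\alpha_{i,t}>0$. With the quadratic loss, FEW has regret $O(\sqrt{T\log n}\,\log(nT)+D)$ in every equilibrium.*

For the logarithmic loss, and experts who learn only from outcomes, the term $D$ disappears.

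**Corollary 10.** *Suppose that $T\ge3$ and there are no signals, so each $P_i$ is an arbitrary distribution on $\{0,1\}^T$. Clip all reports to $[1/T,1-1/T]$ and run FEW with the logarithmic loss divided by $\ln T$. In every equilibrium and on every outcome sequence $\omega$, the expected logarithmic loss of the algorithm is at most*
$$\min_i\ln\frac1{P_i(\omega)}+O\big(\sqrt{T\log n}\,\log T\big).$$

*Proof.* The clipped loss is regular. Suppose $P_i(\omega)>0$. By Lemma 8(b), each clipped report of expert $i$ is the clipped conditional probability under $Q$. It gives the realized outcome at least $1-1/T$ times its conditional probability under $Q$. Her total reported logarithmic loss is thus at most $\ln(4/Q(\omega))\le\ln(8nT^3/P_i(\omega))$. Now apply Fact 2 as in (3). ∎

## 4 The Cost of Selfish Experts for All Algorithms

We now show that no selection rule, and no form of communication, avoids the dependence on $D$.

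**Theorem 11.** *Let $\ell$ be the absolute loss or any strictly proper loss with values in $[0,1]$. There is a constant $c_\ell>0$ such that for all $n\ge2$ and $1\le k\le T$, there is a common prior $P$ with the following property. For every algorithm, and every strategy profile in which expert 1 best responds, some $R$ satisfies*
$$\mathrm{KL}(R\,\|\,P)\le3k\qquad\text{and}\qquad\mathrm{Reg}(R)\ge c_\ell k-1.$$
*In particular, with $k=T$, the regret is $\Omega(T)$ on some scenario in the support of $P$.*

### 4.1 The Instance

In the first $T-k$ steps there are no signals and the outcome is surely $0$. Every true loss is then the smallest possible, so these steps cannot reduce the regret. We treat the play in these steps as initial randomness, and renumber the remaining steps $1,\dots,k$.

**Definition 12 (The hot-hand prior).** The outcomes are independent fair coins. At each step, independently, expert 2 is shown the outcome with probability $\beta$ and otherwise sees nothing. Experts $3,\dots,n$ receive no signals.

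Expert 1 sees a *state* and a *tip*. The tip equals the outcome on a *hit* and is its opposite on a *miss*. States and hits are generated as follows, independently of the outcomes and of expert 2's signals.

- The first state is cold or warm, each with probability $1/2$.
- A *cold* expert hits with probability $1/2$ and stays cold.
- A *hot* expert always hits and stays hot.
- For a *warm* expert, the result and the next state have the distribution below.

| hit, then warm | miss, then warm | hit, then hot | miss, then cold |
|:-:|:-:|:-:|:-:|
| $1/8$ | $1/8$ | $5/8$ | $1/8$ |

A warm expert therefore gives her tip probability $3/4$. Messages depend only on earlier steps, so they do not affect any belief about the current outcome.

We use two kinds of true distribution. The distribution $R_{\rm cold}$ is $P$ conditioned on a cold start. Under $R_a$, where $1/2\le a<1$, expert 1 is always warm and hits independently with probability $a$, and everything else is as in $P$. Each all-warm sequence of states and hits has probability at least $\frac12 8^{-k}$ under $P$. So both distributions have relative entropy at most $\ln2+k\ln8\le3k$ with respect to $P$.

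### 4.2 An Inequality for Best Responses

To favor a warm expert over a cold one, the algorithm must reward hits. But a warm expert expects to be hot after most hits, when she can earn selections anyway, and fears being cold after a miss, when she cannot. If hits are too valuable to a cold expert, the warm expert will insure herself by reversing her tip. The next lemma turns this into a bound.

Let $U\in[0,k+1]$ count the selections of expert 1 at steps $1,\dots,k+1$.

**Lemma 13.** *Let $\mu=5(a-\frac12)/(1-a)$. If expert 1 best responds, then*
$$(1+\mu)\,\mathbb E_{R_a}U\le\mathbb E_{R_{\rm cold}}U+\mu(k+1).$$

*Proof.* Fix the algorithm, the other experts' strategies and the best response $\sigma$. Write a hit as $1$ and a miss as $0$.

For $x\in\{0,1\}^j$, an *$x$-run* is a play of the first $j$ steps in which $\sigma$ is given warm states and tips whose pattern of hits is $x$. The outcomes, the other signals and all coins are drawn as usual.

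For $s\in\{c,w,h\}$, standing for cold, warm and hot, let $V_s(x)$ be the supremum of $\mathbb EU$ over expert 1's strategies for the remaining steps, given that the first $j$ steps are an $x$-run and her next state is $s$. These strategies may use everything she saw during the run. When $j=k$, all three values equal the expectation of $U$ in an $x$-run. We derive three inequalities for $j<k$.

A cold expert can pass her tip to $\sigma$ and label it warm. This extends the $x$-run to an $x0$-run or an $x1$-run, each with probability $1/2$. She learns which from the outcome, and can then come arbitrarily close to the corresponding value. Hence
$$V_c(x)\ge\tfrac12V_c(x0)+\tfrac12V_c(x1).\tag{5}$$

A hot expert knows the outcome, so she can produce either run at will. Hence
$$V_h(x)\ge\max\{V_h(x0),V_h(x1)\}.\tag{6}$$

Now consider the event that the first $j+1$ states are warm and the first $j$ results are $x$. It has positive probability under $P$, and expert 1 knows whether it holds when she reports at step $j+1$. Conditioned on it, the first $j$ steps are an $x$-run. So $\sigma$ attains $V_w(x)$ on this event, since otherwise she could improve on it. Conditioning further on the next result and state gives
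$$V_w(x)\le\tfrac18V_w(x1)+\tfrac18V_w(x0)+\tfrac58V_h(x1)+\tfrac18V_c(x0).$$
She could instead pass the reversed tip to $\sigma$. This swaps hit and miss in the run without changing her next state, so
$$V_w(x)\ge\tfrac18V_w(x0)+\tfrac18V_w(x1)+\tfrac58V_h(x0)+\tfrac18V_c(x1).$$
When we compare the two bounds, the warm terms cancel. With (6), we obtain
$$V_c(x1)-V_c(x0)\le5\big(V_h(x1)-V_h(x0)\big)\le5\big(V_h(x)-V_h(x0)\big).\tag{7}$$

Write $\delta=V_h(x)-V_h(x0)$. By (5) and (7),
$$aV_c(x1)+(1-a)V_c(x0)\le V_c(x)+5(a-\tfrac12)\delta.$$
By (6),
$$aV_h(x1)+(1-a)V_h(x0)\le V_h(x)-(1-a)\delta.$$
Add $\mu$ times the second inequality to the first. The terms in $\delta$ cancel, so $\Phi=V_c+\mu V_h$ is a supermartingale when the bits of $x$ are independent $\mathrm{Bern}(a)$.

After $k$ bits, the expectation of $\Phi$ is $(1+\mu)\mathbb E_{R_a}U$. At the start, $V_h(\emptyset)\le k+1$, and $V_c(\emptyset)=\mathbb E_{R_{\rm cold}}U$ because $\sigma$ is also optimal after a cold start. ∎

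### 4.3 From Selections to Regret

*Proof of Theorem 11.* Let $u$ and $v$ be the expected numbers of steps $t\le k$ at which expert 1 is selected, under $R_{\rm cold}$ and $R_a$ respectively. Lemma 13 gives
$$(1+\mu)v\le u+1+\mu(k+1).\tag{8}$$
Under both distributions, the signals and outcome of a step are independent of the past, and so of the selection. Whatever the selected expert reports, her expected loss is at least the best that her current signal allows.

**Strictly proper losses.** Let $H(q)=q\ell(q,1)+(1-q)\ell(q,0)$, which is strictly concave. Put
$$\Delta=H(\tfrac12)-\tfrac12\big(H(\tfrac14)+H(\tfrac34)\big),\qquad\Delta'=H(\tfrac12)-\tfrac12\big(H(0)+H(1)\big).$$
Then $0<\Delta\le\Delta'$. Take $\beta=\Delta/(2\Delta')$ and $a=3/4$, so that $\mu=5$.

Under both true distributions, every belief equals the true conditional probability. The best expected loss per step is therefore attained by honest reports. It is $H(\frac12)-\Delta$ for a warm expert 1, $H(\frac12)-\Delta/2$ for expert 2, and $H(\frac12)$ for a cold expert 1 and for all others. Comparing with expert 2 under $R_{\rm cold}$ and with expert 1 under $R_a$,
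$$\mathrm{Reg}(R_{\rm cold})\ge\tfrac\Delta2u,\qquad\mathrm{Reg}(R_a)\ge\tfrac\Delta2(k-v).$$
By (8), $u+6(k-v)\ge k-6$. So one of the two regrets is at least $\Delta(k-6)/14$.

**The absolute loss.** Here extreme reports can do better than true beliefs, so we need different parameters. Let $d=1/42$, $\beta=d/4$ and $a=\frac12+d$, so that $\mu=1/4$. Then (8) reads
$$v\le\tfrac45u+\tfrac15k+1.$$

The best expected loss per step of expert 2 is $\frac12-\frac d8$, and her beliefs attain it. Hence $\mathrm{Reg}(R_{\rm cold})\ge du/8$.

Under $R_a$, any report of expert 1 has expected loss at least $\frac12-d$. Her belief has expected loss $\frac a4+\frac{3(1-a)}4=\frac12-\frac d2$. Hence
$$\mathrm{Reg}(R_a)\ge\frac{dk}2-dv-\frac{dk}8\ge d\Big(\frac{7k}{40}-\frac{4u}5-1\Big).$$
If $u\ge k/8$, the first regret is at least $dk/64$. Otherwise the second is at least $d(3k/40-1)$. ∎

**Corollary 14.** *For the quadratic loss, the smallest equilibrium regret that an algorithm can guarantee over all priors and all true distributions of misspecification at most $D$ is*
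$$\Theta\big(\min\{T,\ \sqrt{T\log n}+D\}\big).$$
*The upper bound holds in every equilibrium. The lower bound holds even if the prior is common and the algorithm knows it and chooses the equilibrium.*

*Proof.* The upper bound is Theorem 7. Theorem 11 gives the lower bound $c_\ell\min\{T,\lfloor D/3\rfloor\}-1$.

For the other term we use the classical argument. Let $P=R$, let the outcomes be independent fair coins, and give each expert independent tips of accuracy $3/4$. Any algorithm has expected loss at least $3T/16$. The true losses are $m_i=T/16+Z_i/2$, where the $Z_i$ are independent $\mathrm{Bin}(T,1/4)$ variables. By standard binomial anti-concentration,
$$\mathbb E\min_iZ_i\le T/4-\Omega\big(\min\{T,\sqrt{T\log n}\}\big).$$
The larger of the two lower bounds has the claimed order. ∎

## 5 Disclosure: Upper and Lower Bounds

In this section the loss is quadratic and the prior is common and correct, so $D=0$. A sealed algorithm then has regret $O(\sqrt{T\log n})$.

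### 5.1 Impossibility with Published Predictions

Call an algorithm *public* if, after each step, it tells the experts which prediction it used. It may send any other messages as well. With honest experts, Fact 2 applies to public algorithms unchanged.

**Theorem 15.** *For two experts and every $T$, there is a common prior $P$ such that every public algorithm has $\mathrm{Reg}(P)\ge T/2048-1$ in every equilibrium.*

*Proof.* The outcomes and auxiliary bits $c_0,\dots,c_T$ are independent fair coins. The world is *coarse* with probability $2/3$ and *fine* otherwise, and both experts learn which from their first signal.

In both worlds, at step $t$ expert 1 sees an independent tip of accuracy $3/4$, and expert 2 sees $r^{(t)}\oplus c_{t-1}$. In the fine world expert 1 also sees $c_t$, and if $c_t=1$ she sees $r^{(t)}$. So in the fine world, the confidence of expert 1 unlocks the next signal of expert 2.

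Let $u_c$ and $u_f$ be the equilibrium values of $\mathbb EU_2$ in the two worlds. We first show that $u_f\le u_c$. Since $U_1+U_2=T+1$, each world is a constant-sum game, and the equilibrium restricts to an equilibrium of each. Consider expert 1's coarse strategy played against expert 2's fine strategy. This pair is feasible in both worlds and gives the same value $u$ of $\mathbb EU_2$ in both. Expert 1's best response in the fine world gives $u_f\le u$. Expert 2's best response in the coarse world gives $u\le u_c$.

In the coarse world nobody has seen $c_{t-1}$, so any report of expert 2 has expected loss at least $1/4$. The best expected loss of expert 1 is $3/16$, and her belief attains it. The regret in this world is therefore
$$\mathrm{Reg}_c\ge(u_c-1)/16.\tag{9}$$

In the fine world, $b_1^{(t)}\in\{0,1\}$ if $c_t=1$ and $b_1^{(t)}\in\{\frac14,\frac34\}$ if $c_t=0$. Thus $\mathbb Em_1=3T/32$. Let $q^{(t)}$ be the algorithm's prediction, and let
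$$e=\sum_t\mathbb E\big[\mathbf 1\{I^{(t)}=1\}\,(q^{(t)}-b_1^{(t)})^2\big].$$
Counting only the steps at which expert 1 is selected,
$$\mathbb EM\ge\tfrac3{32}(T-u_f)+e.$$

Expert 2 can guess that $c_t=1$ exactly when $|q^{(t)}-\frac12|>\frac38$. If $I^{(t)}=1$, a wrong guess requires $|q^{(t)}-b_1^{(t)}|\ge\frac18$. So she expects at most $64e+u_f$ wrong guesses. A correct guess reveals the next outcome to her, and her beliefs do at least as well in expectation as any predictor available to her. Hence $\mathbb Em_2\le1+64e+u_f$.

Comparing with each expert in turn,
$$\mathrm{Reg}_f\ge e-\tfrac3{32}u_f,\qquad\mathrm{Reg}_f\ge\tfrac3{32}T-63e-\tfrac{35}{32}u_f-1.$$
Adding $63$ times the first bound to the second gives $64\,\mathrm{Reg}_f\ge\frac3{32}T-7u_f-1$. With (9) and $u_f\le u_c$, we get
$$\mathrm{Reg}(P)=\tfrac23\mathrm{Reg}_c+\tfrac13\mathrm{Reg}_f\ge T/2048-1.\qquad∎$$

### 5.2 An Algorithm That Announces Its Selections

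The obstacle in Theorem 15 is that forecasts leak to rivals. Experts can still be told whom the algorithm follows, although this lets them monitor and punish one another.

Split the steps into $B=\lceil(T/n)^{2/7}\rceil$ nonempty blocks of length at most $2T/B$. At the start of each block, draw an expert from $\pi(L)$, where $L$ is the current vector of reported losses, $\eta=\sqrt B/T$ and $\gamma=1/\sqrt B$. Announce her to everyone and follow her throughout the block. Draw $I^{(T+1)}$ in the same way.

**Theorem 16.** *For $n\le T$ and every common prior $P$, this algorithm has*
$$\mathrm{Reg}(P)=O\big(n^{1/7}T^{6/7}\log n\big)$$
*in every equilibrium.*

Equilibria exist for the same reason as in Section 3. The proof is in Appendix A. Its idea is that if the experts report poorly in some block, any one of them can gain a lead before the others can react. The total utility is fixed, so in equilibrium these gains must be small.

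## A Proofs

### A.1 Proof of Proposition 9

Fix expert $i$ and drop her index. Repeat the proof of Lemma 8 with $\Lambda_t=\sum_{u\ge t}\alpha_u\lambda_u$. Part (b) is unchanged. We need a new lower bound on $\prod_t\phi_t$.

Let $A_t=\sum_{u\ge t}\alpha_u$ and $w_t=\alpha_t/A_t$. Put
$$z_t=\mathbb E[\lambda_t\mid\mathcal G_{t+1}],\qquad\zeta_t=\mathbb E[\Lambda_t\mid\mathcal G_t]/A_t,\qquad\zeta_{T+1}=z_T.$$
By the weighted inequality of arithmetic and geometric means,
$$\phi_t=\frac{w_tz_t+(1-w_t)\zeta_{t+1}}{\zeta_t}\ge\frac{\zeta_{t+1}}{\zeta_t}\Big(\frac{z_t}{\zeta_{t+1}}\Big)^{w_t}.$$
Since $\zeta_1/\zeta_{T+1}\le\kappa$ by (1),
$$-\ln\prod_t\phi_t\le\ln\kappa+\sum_{t<T}w_t\ln\frac{\zeta_{t+1}}{z_t}.\tag{10}$$

In one step, each of $h_i$ and $1-h_i$ grows by a factor of at most $e^\eta$. So for $u>t$,
$$\lambda_u\le\lambda_t\min\{\kappa,e^{2\eta(u-t)}\}.$$
For $t<T$, let $\tau(t)$ be the largest $u\le T$ with $A_u\ge A_{t+1}/(\kappa T)$. Splitting the sum $\Lambda_{t+1}$ at $\tau(t)$ gives $\zeta_{t+1}/z_t\le e^{2\eta(\tau(t)-t)}+1/T$. Therefore
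$$\ln\frac{\zeta_{t+1}}{z_t}\le2\eta(\tau(t)-t)+\frac1T.$$

For fixed $u\ge2$, the steps $t$ with $t<u\le\tau(t)$ form an interval $[t_0,u-1]$, and $A_{t_0+1}\le\kappa TA_u$. Using $w_{t_0}\le1$ and $w_t\le\ln(A_t/A_{t+1})$ for the other steps, their weights $w_t$ sum to at most $1+\ln(\kappa T)$. Summing over $u$,
$$\sum_{t<T}w_t(\tau(t)-t)\le T\big(1+\ln(\kappa T)\big).$$

So (10) is at most
$$\ln\kappa+1+2\eta T\big(1+\ln(\kappa T)\big)=O\big(\sqrt{T\log n}\,\log(nT)\big).$$
Use this in place of $\ln(2nT^3)$ in the proof of Theorem 7. ∎

### A.2 Proof of Theorem 16

Fix an equilibrium. Call $\tilde b_j^{(t)}$ the *private forecast* of expert $j$: the probability that $r^{(t)}=1$ given only her signals and the earlier outcomes.

**Announcements carry little information.** Fix the experts' coins, an expert $j$, and a hypothetical sequence of announcements in $[n]^B$. Her reports are then functions of her signals and the earlier outcomes. So are her beliefs, which we set to $1/2$ where they are undefined. Let $f$ be either of these two sequences, and let $J$ be a union of consecutive blocks. Lemma 3, applied at each step, gives
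$$\mathbb E_P\exp\Big(2\sum_{t\in J}\big(\ell(\tilde b_j^{(t)},r^{(t)})-\ell(f^{(t)},r^{(t)})\big)\Big)\le1.$$
Let $G$ be the maximum of zero and all these sums over $J$. It is a maximum of at most $3n^{B+1}B^2$ terms, so by Jensen's inequality
$$\mathbb EG\le g:=\tfrac12\ln(3n^{B+1}B^2)=O(B\log n).$$
Since $G$ ranges over all announcement sequences, it bounds an expert's gain over her private forecasts even after another expert deviates.

Let $x_{jm}$ be the equilibrium reported loss of expert $j$ in block $m$, minus the loss of her private forecasts in that block. Then $x_{jm}+G\ge0$.

**The excess losses are small.** Fix $m\le B$, and regard the final selection as a block $B+1$ of length one. For each $i$, consider the deviation in which expert $i$ reports her private forecasts from block $m$ on. Couple all these plays with the equilibrium play by using the same scenario and coins. The first $m$ announcements do not change, and so neither do the other experts' reports in block $m$.

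Fix a block $u>m$. Let $\tilde L$ be the vector of equilibrium losses in blocks $1,\dots,m-1$, plus the losses of the private forecasts in blocks $m,\dots,u-1$. Let $L'$ be the loss vector at the start of block $u$ under the deviation of expert $i$. Then $L_i'=\tilde L_i$, and for $j\ne i$,
$$L_j'\ge\tilde L_j+x_{jm}-G\ge\tilde L_j-2G.$$
In particular, $h_i(L')\ge e^{-2\eta G}h_i(\tilde L)$. It follows that
$$\pi_i(L')\ge\pi_i(\tilde L)-2\eta G\,h_i(\tilde L)+\frac{\gamma}{n^2T}\sum_{j\ne i}(x_{jm}-G).$$
Sum this over the $n$ deviations. The deviators' selection probabilities in block $u$ add up to at least
$$1-2\eta G+\frac{\gamma(n-1)}{n^2T}\sum_j(x_{jm}-G).$$

This bound does not depend on $u$, and in each block $u\le m$ the corresponding sum is exactly one. No deviation is profitable, so the deviators' expected utilities add up to at most $T+1$. The displayed bound therefore has expectation at most one, which gives
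$$\mathbb E\sum_j(x_{jm}-G)\le\frac{4n\eta T}{\gamma}\,g=4nBg.$$
Let $S=\sum_m\sum_j(x_{jm}+G)$, a sum of nonnegative terms. We have shown that
$$\mathbb ES\le B(4B+2)ng=O(nB^3\log n).$$

**The regret.** Let $y_{jm}$ be the loss of expert $j$'s private forecasts in block $m$. Let $J_m$ be the expert selected for that block, drawn from the distribution $\pi^m$. In block $m$ the algorithm loses $y_{J_mm}+x_{J_mm}$. Since $y_{jm}$ depends only on the scenario,
$$\mathbb E\,y_{J_mm}=\mathbb E\sum_j\pi^m_jy_{jm}\le\mathbb E\Big[\sum_j\pi_j^m(y_{jm}+x_{jm})+G\Big].$$
Also $\sum_m(x_{J_mm}+G)\le S$. Applying Fact 2 to the reported block losses $y_{jm}+x_{jm}$, and adding $\gamma T$ for the linear term, gives
$$\mathbb EM\le\mathbb E\min_jL_j^{(T)}+O\Big(\frac{T\log n}{\sqrt B}\Big)+\mathbb ES.$$
Finally, $L_j^{(T)}-m_j\le\sum_mx_{jm}+G\le S$ for every $j$. Hence
$$\mathrm{Reg}(P)=O\Big(\frac{T\log n}{\sqrt B}+nB^3\log n\Big)=O\big(n^{1/7}T^{6/7}\log n\big).\qquad∎$$
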